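\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Md}{M^{\downarrow}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Optimal Fefferman--Stein inequality on the $k$-ary tree]
{The optimal Fefferman--Stein inequality and the weak type $(1,1)$ weights on the infinite rooted $k$-ary tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ombrosi, Rivera-R\'ios and Safe proved that the maximal function of the infinite rooted $k$-ary tree satisfies a Fefferman--Stein inequality with $M(w^s)^{1/s}$, $s>1$, on the right-hand side. We determine all the rearrangement invariant norms that can replace the $L^s$ norm, and we compute the best constant up to an absolute factor. For a Young function $\Phi$, the estimate
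\[
w(\{x\in T: Mf(x)>\lambda\})\le \frac{C}{\lambda}\int_T |f(x)|M_\Phi w(x)\,dx
\]
holds if and only if $\int_1^\infty dt/\Phi(t)<\infty$. We also characterize the weights for which $M$ is of weak type $(1,1)$, by a packing condition on triangles. Examples and vector valued estimates are given. In the Appendix the optimal Fefferman--Stein inequality is carried over to real hyperbolic spaces.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $M$ be the centered Hardy--Littlewood maximal operator,
\[
Mf(x)=\sup_r\frac1{|B(x,r)|}\int_{B(x,r)}|f(y)|\,dy .
\]
In $\mathbb R^d$, Fefferman and Stein \cite{FS} showed that every weight $w$ satisfies
\begin{equation}\label{eq:FS}
w(\{Mf>\lambda\})\lesssim_d\frac1\lambda\int_{\mathbb R^d}|f(x)|Mw(x)\,dx .
\end{equation}
This inequality also identifies the weights for which $M$ is of weak type $(1,1)$. They are those with $Mw\lesssim w$, that is, the class $A_1$ of Muckenhoupt's theory \cite{Mu}.

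Both facts depend on the doubling property, and both break down when the volume grows exponentially. The basic example is the infinite rooted tree $T$ in which every vertex has $k\ge2$ children. It carries the graph distance $d$ and the counting measure, so integrals over $T$ are sums. Balls are closed and have integer radii, and a weight is any function $w:T\to[0,\infty)$. The unweighted weak type $(1,1)$ of $M$ on $T$ follows from work of Rochberg and Taibleson \cite{RT}. Direct proofs are due to Cowling, Meda and Setti \cite{CMS}, who adapted Str\"omberg's method for symmetric spaces \cite{St}, and to Naor and Tao \cite{NT}. Building on \cite{NT}, Ombrosi, Rivera-R\'ios and Safe \cite{ORS} obtained the following result.

\begin{thmA}
For $s>1$ there is $c_s$, independent of $k$, such that every weight on $T$ satisfies
\[
w(\{Mf>\lambda\})\le\frac{c_s}\lambda\int_T|f(x)|M(w^s)(x)^{1/s}\,dx .
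\]
\end{thmA}

They also proved that no iterate of $M$ can be put on the right-hand side, and that $Mw\lesssim w$ is necessary but not sufficient for the weighted weak type $(1,1)$. Two problems arise. The first is to find how far the $L^s$ norm in Theorem A can be lowered. The second is to find what replaces the $A_1$ condition.

Theorem A has been extended to hyperbolic spaces \cite{AO}, to harmonic $NA$ groups \cite{GRS} and to fractional maximal functions \cite{IR}, always with a power $s>1$. For one weight estimates, sufficient conditions were given in \cite{OR}. Recently Yang, Yuan and Zhang \cite{YYZ} characterized the \emph{strong} type $(p,p)$ on $T$. They also characterized the weak type when the weight is radial or $p<1$. Rana \cite{Ra} characterized the strong type on hyperbolic spaces. For the weak type he obtained a sufficient condition, partial converses, and a characterization for radial weights. To our knowledge both problems above have remained open, and we solve them here.

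Let $X$ be a rearrangement invariant Banach function space on $(0,1)$, as in \cite{BS}. Let $\varphi(t)=\|\chi_{(0,t)}\|_X$ be its fundamental function, normalized by $\varphi(1)=1$. Given a ball $B$, we denote by $\|w\|_{X,B}$ the $X$-norm of a function on $(0,1)$ that has the same distribution as $w$ has with respect to the normalized measure of $B$. We set
\[
M_Xw(x)=\sup_r\|w\|_{X,B(x,r)},\qquad
\kappa=1+\frac1{\log k}\int_0^1\frac{dt}{\varphi(t)}\in[1,\infty].
\]

\begin{thm}\label{thm:main}
Let $k\ge2$. The least constant $C\in[0,\infty]$ such that
\begin{equation}\label{eq:main}
w(\{x\in T:Mf(x)>\lambda\})\le\frac C\lambda\int_T|f(x)|M_Xw(x)\,dx
\end{equation}
for all $w$, $f$ and $\lambda>0$ satisfies $\kappa/72\le C\le6\kappa$. In particular, \eqref{eq:main} holds with a finite constant if and only if $\int_0^1dt/\varphi(t)<\infty$.

For $1<p<\infty$, the least constant in
\begin{equation}\label{eq:mainp}
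\int_T(Mf)^pw\,dx\le C\int_T|f|^pM_Xw\,dx
\end{equation}
is comparable to $\kappa$, with factors depending only on $p$. The same is true for the weak type version of \eqref{eq:mainp}.
\end{thm}

Let $\Phi:[0,\infty)\to[0,\infty)$ be convex and strictly increasing, with $\Phi(0)=0$ and $\Phi(1)=1$. Let $M_\Phi$ be the maximal function of the Luxemburg norm. Then $\varphi(t)=1/\Phi^{-1}(1/t)$, and the layer cake formula gives $\int_0^1dt/\varphi(t)=1+\int_1^\infty dt/\Phi(t)$. So Theorem~\ref{thm:main} contains the following statement.

\begin{cor}\label{cor:orlicz}
Inequality \eqref{eq:main} holds with $M_\Phi w$ on the right-hand side if and only if
\[
\int_1^\infty\frac{dt}{\Phi(t)}<\infty .
\]
It holds for $L\log L(\log\log L)^{1+\delta}$ for every $\delta>0$. It fails for $L\log L$ and for $L\log L\log\log L$. The best constant in Theorem A is comparable to $1+s'/\log k$, where $s'=s/(s-1)$, uniformly in $s$ and $k$.
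\end{cor}

The failure for $L\log L$ does not follow from the failure for iterates of $M$, because $M_{L\log L}$ is not controlled by $M\circ M$ on $T$.

To state the second result we need some notation. Let $o$ be the root, $|x|=d(o,x)$ and $T^\ell=\{x:|x|=\ell\}$. We write $u\preceq x$ if $u$ lies on the path from $o$ to $x$. In that case $u$ is an ancestor of $x$ and $x$ is a descendant of $u$, and $u=x$ is allowed. Put
\[
T_u=\{x:u\preceq x\},\qquad D_n(u)=T_u\cap T^{|u|+n},\qquad \Delta(u,n)=\bigcup_{j=0}^nD_j(u).
\]
As in \cite{MS}, we call $\Delta(u,n)$ a \emph{triangle}.

Let $[w]_{\mathcal P}$ be the least constant $A\in[0,\infty]$ with the following property. Suppose that $\ell\ge0$, $t>0$, and that $\{\Delta(u_i,n_i)\}$ is a finite family of triangles such that each $u_i$ has a descendant $y_i\in T^\ell$ with $w(y_i)\le t$. Then
\begin{equation}\label{eq:P}
w\Big(\bigcup_i\Delta(u_i,n_i)\Big)\le A\,t\,\max_I\sum_{i\in I}k^{\,n_i+\ell-|u_i|},
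\end{equation}
where $I$ runs over the sets of indices for which the subtrees $T_{u_i}$, $i\in I$, are pairwise disjoint.

\begin{thm}\label{thm:char}
Let $w$ be a weight on $T$. Then $M$ is of weak type $(1,1)$ with respect to $w$ if and only if $[w]_{\mathcal P}<\infty$. More precisely,
\[
\tfrac13[w]_{\mathcal P}\le\|M\|_{L^1(w)\to L^{1,\infty}(w)}\le30k\,[w]_{\mathcal P}^2 .
\]
\end{thm}

For a single triangle, \eqref{eq:P} reads $w(\Delta(u,n))\le Ak^{n+m}\min_{D_m(u)}w$. This is the two-layer condition of \cite{YYZ} for $p=1$, without its exponential gain. Condition \eqref{eq:P} asks that the same bound survive when triangles are nested, with only a disjoint subfamily counted on the right. The next result shows that the $A_1$ condition cannot substitute for it, even with the help of all the strong type estimates.

\begin{thm}\label{thm:counter}
There is a weight $w$ such that $Mw\lesssim w$ and $M$ is bounded on $L^p(w)$ for every $p>1$, but $M$ is not of weak type $(1,1)$ with respect to $w$.
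\end{thm}

In the opposite direction, Proposition~\ref{prop:ray} gives a weak type $(1,1)$ weight that satisfies no bump condition and violates the tree form of Rana's sufficient condition. We do not characterize arbitrary pairs of weights, nor the weak type $(p,p)$ weights for $p>1$.

Our arguments do not use the scheme of Naor and Tao. We go back to the idea of \cite{St,RT,CMS}, which is to dominate $M$ by a linear operator and factor that operator. The key point is Lemma~\ref{lem:key}, a version for arbitrary weights of the weak type estimate behind that approach.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:FS} and Theorem~\ref{thm:char} in Section~\ref{sec:char}. Section~\ref{sec:ex} contains the examples, including Theorem~\ref{thm:counter}. Section~\ref{sec:vv} deals with vector valued estimates, and the Appendix with hyperbolic spaces.

\section{Proof of Theorem \ref{thm:main}}\label{sec:FS}

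We write $x^{(m)}$ for the ancestor of $x$ at distance $m\le|x|$, $S(x,r)$ for the sphere of radius $r$, and $f(E)=\sum_{x\in E}f(x)$. Every vertex has $k$ children and at most $k+1$ neighbours, so
\begin{equation}\label{eq:vol}
k^r\le|S(x,r)|\le|B(x,r)|\le3k^r .
\end{equation}
For nonnegative functions we define
\begin{gather*}
Gf(x)=\sum_{y\in T}k^{-d(x,y)}f(y),\qquad \Md w(u)=\sup_{n\ge0}k^{-n}w(D_n(u)),\\
Pf(u)=\sum_{y\succeq u}k^{-d(u,y)}f(y),\qquad Qg(x)=\sum_{u\preceq x}k^{-d(u,x)}g(u).
\end{gather*}
The operators $P$ and $Q$ are adjoint to each other. They are the sums of the directional averages used in \cite{YYZ}. We start with a known pointwise bound, compare \cite{RT,CMS}.

\begin{prop}\label{prop:fact}
If $f\ge0$, then $Mf\le Gf\le QPf$.
\end{prop}

\begin{proof}
If $y\in B(x,r)$, then $|B(x,r)|^{-1}\le k^{-r}\le k^{-d(x,y)}$. This gives the first inequality. The kernel of $QP$ is the sum of $k^{-d(x,u)-d(u,y)}$ over the common ancestors $u$ of $x$ and $y$. The deepest of them contributes $k^{-d(x,y)}$.
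\end{proof}

\begin{lem}\label{lem:key}
For every weight $w$, every $g:T\to[0,\infty)$ and every $\lambda>0$,
\[
w(\{Qg>\lambda\})\le\frac2\lambda\sum_{u\in T}g(u)\Md w(u).
\]
\end{lem}

\begin{proof}
We may take $\lambda=1$. Let
\[
H(x)=k^{|x|}Qg(x)=\sum_{u\preceq x}k^{|u|}g(u),\qquad I_u=\big(H(u)-k^{|u|}g(u),\,H(u)\big].
\]
For each $x$, the intervals $I_u$ with $u\preceq x$ partition $(0,H(x)]$. The intervals $J_j=(k^{j-1},k^j]$ are pairwise disjoint, and $J_j$ has length at least $k^j/2$.

If $x\in T^j$ and $Qg(x)>1$, then $J_j\subset(0,H(x)]$. Writing $|\cdot|$ for length, we get
\[
1\le2k^{-j}\sum_{u\preceq x}|I_u\cap J_j| .
\]
Multiply by $w(x)$ and sum over all such $x$. This yields
\begin{align*}
w(\{Qg>1\})&\le2\sum_{u\in T}\sum_{j\ge|u|}k^{-j}w(D_{j-|u|}(u))\,|I_u\cap J_j|\\
&\le2\sum_{u\in T}k^{-|u|}\Md w(u)\,|I_u|=2\sum_{u\in T}g(u)\Md w(u).\qedhere
\end{align*}
\end{proof}

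We obtain a Fefferman--Stein inequality for $G$ in which no bump appears.

\begin{thm}\label{thm:green}
For every weight $w$, every $f\ge0$ and every $\lambda>0$,
\[
w(\{Gf>\lambda\})\le\frac2\lambda\int_Tf(y)\,Q(\Md w)(y)\,dy .
\]
\end{thm}

\begin{proof}
By monotone convergence we may assume that $f$ has finite support. Apply Proposition~\ref{prop:fact}, then Lemma~\ref{lem:key} with $g=Pf$, and finally the identity $P^*=Q$.
\end{proof}

Next we compare $Q\Md$ with $M_X$. We use two standard facts \cite[Chapter 2, Section 5]{BS}. First, $\varphi(t)$ and $t/\varphi(t)$ are nondecreasing. Second, H\"older's inequality gives, for nonempty $E\subset B$,
\begin{equation}\label{eq:holder}
\frac{w(E)}{|B|}\le\frac{\tau}{\varphi(\tau)}\|w\|_{X,B},\qquad\tau=\frac{|E|}{|B|}.
\end{equation}
Put $\eps_m=k^{-m}/\varphi(k^{-m})$. Then $\eps_0=1$, $\eps_m$ is nonincreasing, and $k^m\eps_m$ is nondecreasing. The integral of $1/\varphi$ over $(k^{-m-1},k^{-m})$ lies between $\eps_{m+1}\log k$ and $\eps_m\log k$. Therefore
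\begin{equation}\label{eq:kappa}
\sum_{m\ge0}\eps_m\le\kappa\le2\sum_{m\ge0}\eps_m\le4\sum_{i\ge0}\eps_{2i}.
\end{equation}

\begin{lem}\label{lem:upper}
For every weight, $Q(\Md w)\le3\kappa M_Xw$.
\end{lem}

\begin{proof}
Fix $y\in T$, $m\le|y|$ and $n\ge0$. The set $E=D_n(y^{(m)})$ is contained in $B=B(y,m+n)$. By \eqref{eq:vol}, $|E|/|B|\le k^{-m}$ and $|B|\le3k^{m+n}$. So \eqref{eq:holder} gives
\[
k^{-m-n}w(D_n(y^{(m)}))\le3\eps_mM_Xw(y).
\]
Take the supremum in $n$, sum in $m$, and use \eqref{eq:kappa}.
\end{proof}

The lower bounds come from a modification of the radial example of \cite{ORS}.

\begin{lem}\label{lem:lower}
Fix $\ell\ge0$. Let $w=k^i\eps_{2i}$ on $T^{\ell-i}$ for $0\le i\le\ell$, and let $w=0$ elsewhere. Then $M_Xw\le6$ on $T^\ell$.
\end{lem}

\begin{proof}
Let $y\in T^\ell$ and $B=B(y,r)$. Suppose that $x\in B\cap T^{\ell-i}$, and let $y^{(m)}$ be the deepest common ancestor of $x$ and $y$. Then $m\ge i$ and $2m-i\le r$. Hence $i\le r$, and
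\[
x\in D_{m_0-i}(y^{(m_0)}),\qquad m_0=\min\{\ell,\lfloor(r+i)/2\rfloor\}.
\]
With $q_i=\lceil(r-i)/2\rceil$, it follows that
\begin{equation}\label{eq:prop}
\frac{|B\cap T^{\ell-i}|}{|B|}\le k^{\lfloor(r-i)/2\rfloor-r}=k^{-i-q_i}.
\end{equation}
By the triangle inequality,
\[
\|w\|_{X,B}\le\sum_{i=0}^rk^i\eps_{2i}\,\varphi(k^{-i-q_i})=\sum_{i=0}^rk^{-q_i}\frac{\eps_{2i}}{\eps_{i+q_i}}.
\]
If $q_i\le i$, the quotient is at most $1$. If $q_i>i$, it is at most $k^{q_i-i}$, because $k^m\eps_m$ is nondecreasing. So the $i$-th term is at most $k^{-q_i}+k^{-i}$. Each value of $q_i$ occurs at most twice, and the sum is at most $4+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition~\ref{prop:fact}, Theorem~\ref{thm:green} and Lemma~\ref{lem:upper} give \eqref{eq:main} with $C=6\kappa$. Since $Mf\le M(f\chi_{\{|f|>\lambda/2\}})+\lambda/2$, we deduce
\[
w(\{Mf>\lambda\})\le\frac{12\kappa}\lambda\int_{\{|f|>\lambda/2\}}|f|M_Xw\,dx .
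\]
Integrating against $p\lambda^{p-1}d\lambda$ gives \eqref{eq:mainp} with $C=6\cdot2^pp'\kappa$.

Conversely, let $1\le p<\infty$, and assume that $\lambda^pw(\{Mf>\lambda\})\le C\int_T|f|^pM_Xw$ for all $w$, $f$ and $\lambda$. Take $w$ as in Lemma~\ref{lem:lower} and $f=\chi_{T^\ell}$. If $x\in T^{\ell-i}$, then $B(x,i)\supset D_i(x)$, so $Mf(x)\ge1/3$. Letting $\lambda\uparrow1/3$, we obtain
\[
3^{-p}k^\ell\sum_{i=0}^\ell\eps_{2i}=3^{-p}w(T)\le6Ck^\ell .
\]
Now let $\ell\to\infty$. By \eqref{eq:kappa}, $C\ge3^{-p}\kappa/24$.
\end{proof}

\section{Proof of Theorem \ref{thm:char}}\label{sec:char}

\subsection{The packing condition is necessary}
Take $\ell$, $t$, $\Delta(u_i,n_i)$ and $y_i$ as in \eqref{eq:P}, and put $r_i=n_i+\ell-|u_i|$. We build a test function as in the usual proof of Frostman's lemma.

Let $\mathcal E$ be the set of all ancestors of the points $y_i$. For $u\in\mathcal E$ let $\beta(u)=\max\{k^{r_i}:u_i=u\}$, with $\beta(u)=0$ if there is no such $i$. Going from generation $\ell$ up to the root, define
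\[
\mu(u)=\max\Big\{\beta(u),\ \sum_{u'\in\mathcal E\cap D_1(u)}\mu(u')\Big\}.
\]
By induction, $\mu(u)$ is the largest sum of $\beta$ over a set of pairwise incomparable vertices of $\mathcal E\cap T_u$. In particular $\mu(o)$ is the maximum in \eqref{eq:P}.

Place the mass $\mu(o)$ at the root and pass it down. A vertex $u\in\mathcal E$ with $|u|<\ell$ has a child in $\mathcal E$. If $u$ has received at least $\mu(u)$, it can share all its mass among its children $u'\in\mathcal E$ so that each gets at least $\mu(u')$. We end with a function $f\ge0$, supported on the points $y_i$, such that
\[
f(T)=\mu(o),\qquad f(T_{u_i})\ge k^{r_i}\quad\text{for all }i.
\]
If $x\in\Delta(u_i,n_i)$, then $B(x,r_i)\supset T_{u_i}\cap T^\ell$, and so $Mf(x)\ge1/3$ by \eqref{eq:vol}. Since $\int_Tfw\le t\mu(o)$, inequality \eqref{eq:P} holds with $A=3\|M\|_{L^1(w)\to L^{1,\infty}(w)}$.

\subsection{The packing condition is sufficient}
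Let $A=[w]_{\mathcal P}<\infty$. If $w(y)=0$ for some $y$, then \eqref{eq:P} for $\Delta(o,n)$, with $\ell=|y|$ and $t\to0$, shows that $w\equiv0$. So we may assume that $w>0$.

Applying \eqref{eq:P} to one triangle $\Delta(z,n)$, with $\ell=|z|$ and $t=w(z)$, gives $w(D_n(z))\le Ak^nw(z)$. In particular $A\ge1$. Summing over $z\in D_j(u)$, we get
\begin{equation}\label{eq:mono}
k^{-n}w(D_n(u))\le Ak^{-j}w(D_j(u)),\qquad 0\le j\le n .
\end{equation}

Let $f\ge0$ have finite support. For $\ell\ge0$ define
\[
f_\ell=f\chi_{T^\ell},\qquad g_\ell(u)=Pf_\ell(u)=k^{|u|-\ell}f_\ell(T_u),\qquad \mathcal U_\ell=\{u:g_\ell(u)\ge1\}.
\]
The set $\mathcal U_\ell$ is finite. For $u\in\mathcal U_\ell$ let $n_\ell(u)=\lfloor\log_kg_\ell(u)\rfloor$. Finally, put
\[
F_\ell=\bigcup_{u\in\mathcal U_\ell}\Delta(u,n_\ell(u)),\qquad
h_\ell(x)=\max\{k^{-d(u,x)}g_\ell(u):u\in\mathcal U_\ell,\ u\preceq x\},
\]
where the maximum of the empty set is $0$.

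\begin{lem}\label{lem:one}
We have $w(F_\ell)\le4A\int_Tf_\ell w$.
\end{lem}

\begin{proof}
For $j\in\mathbb Z$, let $\mathcal U_{\ell,j}$ be the set of $u\in\mathcal U_\ell$ for which the minimum of $w$ on $T_u\cap\operatorname{supp}f_\ell$ belongs to $(2^{j-1},2^j]$. Such a vertex has a descendant in $T^\ell$ where $w\le2^j$. Moreover,
\[
k^{n_\ell(u)+\ell-|u|}\le f_\ell(T_u)=f_\ell(T_u\cap\{w>2^{j-1}\}).
\]
Thus \eqref{eq:P} with $t=2^j$ gives
\[
w\Big(\bigcup_{u\in\mathcal U_{\ell,j}}\Delta(u,n_\ell(u))\Big)\le A2^jf_\ell(\{w>2^{j-1}\}).
\]
Sum in $j$, and note that $\sum_{j:\,2^{j-1}<w(y)}2^j\le4w(y)$.
\end{proof}

\begin{lem}\label{lem:sphere}
We have $Mf\le2+\sum_\ell h_\ell$.
\end{lem}

\begin{proof}
A ball is a disjoint union of spheres, so \eqref{eq:vol} gives $Mf(x)\le\sup_rk^{-r}f(S(x,r))$. The sphere $S(x,r)$ is covered by the sets $D_{r-m}(x^{(m)})$ with $0\le m\le\min\{r,|x|\}$. Hence
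\[
k^{-r}f(S(x,r))\le\sum_mk^{-m}g_{\ell(m)}(x^{(m)}),\qquad \ell(m)=|x|+r-2m .
\]
The terms with $g_{\ell(m)}(x^{(m)})<1$ add up to at most $2$. Any other term is at most $h_{\ell(m)}(x)$, and the indices $\ell(m)$ are distinct.
\end{proof}

Adding weak type bounds for the functions $h_\ell$ could in principle cost a logarithm. The next lemma avoids this loss.

\begin{lem}\label{lem:sum}
We have $w(\{\sum_\ell h_\ell>1\})\le(1+2kA)\sum_\ell w(F_\ell)$.
\end{lem}

\begin{proof}
Let $\gamma_\ell(o)=h_\ell(o)$, and let $\gamma_\ell(u)=h_\ell(u)-k^{-1}h_\ell(u^{(1)})$ for $u\ne o$. Then $h_\ell=Q\gamma_\ell$. For $u\ne o$ we have
\[
h_\ell(u)=\max\big\{k^{-1}h_\ell(u^{(1)}),\ g_\ell(u)\chi_{\mathcal U_\ell}(u)\big\}.
\]
So $\gamma_\ell\ge0$. Also, $\gamma_\ell(u)>0$ implies that $u\in\mathcal U_\ell$ and $h_\ell(u)=g_\ell(u)$, and this is true for $u=o$ as well.

Let $F=\bigcup_\ell F_\ell$ and $\widetilde w=w\chi_{T\setminus F}$. By Lemma~\ref{lem:key} for the weight $\widetilde w$,
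\begin{equation}\label{eq:split}
w\Big(\Big\{\sum_\ell h_\ell>1\Big\}\Big)\le w(F)+2\sum_\ell\sum_u\gamma_\ell(u)\Md\widetilde w(u).
\end{equation}
Fix $\ell$ and write $n(u)=n_\ell(u)$. If $\gamma_\ell(u)>0$, then $\widetilde w$ vanishes on $\Delta(u,n(u))$. So \eqref{eq:mono} gives
\[
\Md\widetilde w(u)\le Ak^{-n(u)}w(D_{n(u)}(u)).
\]
Let $V(x)=\{u:\gamma_\ell(u)>0,\ x\in D_{n(u)}(u)\}$. This set is empty unless $x\in F_\ell$, and therefore
\[
\sum_u\gamma_\ell(u)\Md\widetilde w(u)\le A\sum_{x\in F_\ell}w(x)\sum_{u\in V(x)}k^{-d(u,x)}\gamma_\ell(u).
\]
If $V(x)$ is not empty, let $z$ be its deepest element. All the elements of $V(x)$ are ancestors of $z$, so the inner sum is at most
\[
k^{-d(z,x)}Q\gamma_\ell(z)=k^{-n(z)}g_\ell(z)<k .
\]
Thus $\sum_u\gamma_\ell(u)\Md\widetilde w(u)\le kA\,w(F_\ell)$. Inserting this in \eqref{eq:split} finishes the proof.
\end{proof}

The three lemmas together give
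\[
w(\{Mf>3\})\le4A(1+2kA)\int_Tfw\,dx .
\]
By homogeneity and monotone convergence, $\|M\|_{L^1(w)\to L^{1,\infty}(w)}\le12A(1+2kA)\le30kA^2$. This proves Theorem~\ref{thm:char}. \qed

\begin{rem}
The test functions used for the necessity are supported on one generation. So $M$ is of weak type $(1,1)$ with respect to $w$ as soon as the weak type inequality holds, with a uniform constant, for functions supported on a single generation.
\end{rem}

\section{Examples of weights and the failure of simpler conditions}\label{sec:ex}

In this section the implicit constants may depend on $k$.

\subsection{A weak type weight with no bump}
Theorem~\ref{thm:green} gives the weighted weak type $(1,1)$ whenever $\Md w\lesssim w$ and, for some $\delta>0$,
\begin{equation}\label{eq:WP}
w(u)\lesssim k^{(1-\delta)d(u,y)}w(y),\qquad u\preceq y .
\end{equation}
This is the tree form, for $p=1$, of the sufficient condition in \cite[Theorem B]{Ra}. It is asked there whether the hyperbolic analogue of \eqref{eq:WP} is necessary. On the tree it is not.

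\begin{prop}\label{prop:ray}
There is a weight $w$ for which $M$ is of weak type $(1,1)$, although \eqref{eq:WP} fails for every $\delta>0$, and $M_Xw\lesssim w$ fails for every $X$ with $\lim_{t\to0}\varphi(t)/t=\infty$.
\end{prop}

\begin{proof}
Fix a ray $\xi=\{\xi_0,\xi_1,\dots\}$ with $\xi_0=o$. If $\xi_i$ is the deepest ancestor of $x$ on the ray and $n=|x|-i$, set $w(x)=k^{-i-n/2}$. Since $w(o)=k^mw(\xi_m)$, condition \eqref{eq:WP} fails. Since $o\in B(\xi_m,m)$, we also have $M_Xw(\xi_m)\ge\frac13k^m\varphi(k^{-m})w(\xi_m)$.

Let $f\ge0$ and $0<N=\int_Tfw<\infty$. Split $Pf=g+g'$, where $g=\chi_\xi Pf$. Off the ray, $\Md w=w$. By Lemma~\ref{lem:key},
\[
w(\{Qg'>\lambda\})\le\frac2\lambda\sum_yf(y)\sum_{u\preceq y,\ u\notin\xi}k^{-d(u,y)}w(u)
\le\frac2\lambda\sum_yf(y)w(y)\sum_{m\ge0}k^{-m/2}\lesssim\frac N\lambda .
\]
Since $w(y)\ge k^{-|y|}$, we have $g(\xi_j)\le k^jN$. Hence $Qg(x)\le2Nk^{i-n}$. At most $k^n$ vertices correspond to a given pair $(i,n)$, so
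\[
w(\{Qg>\lambda\})\le\sum_{n\ge0}\ \sum_{i:\ k^i>\lambda k^n/(2N)}k^{n/2-i}\le\frac{4N}\lambda\sum_{n\ge0}k^{-n/2}\lesssim\frac N\lambda .
\]
Proposition~\ref{prop:fact} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}
Let $\Gamma$ be a subtree containing $o$ in which each vertex of even depth keeps exactly one child, and each vertex of odd depth keeps all its children. Then $|\Gamma\cap T^i|=k^{\lfloor i/2\rfloor}$. Let $N_i=i/2$ if $i\in\{2,4,8,\dots\}$, and let $N_i=0$ otherwise. For $x\in T$, let $i=i(x)$ be the depth of the deepest ancestor of $x$ in $\Gamma$, and let $n=n(x)=|x|-i$. Define
\[
w(x)=k^{-i-(n-N_i)_+/2},\qquad b(x)=k^{|x|}w(x).
\]
The weight does not increase from a vertex to its children, so $\Md w=w$. Moreover,
\begin{equation}\label{eq:b}
b=1\ \text{ on }\Gamma,\qquad b(x)\ge k^{1/2}b(x^{(1)})\ \text{ for }x\notin\Gamma .
\end{equation}

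\emph{The packing condition fails.} Let $\ell=2^q$ and $t=k^{-\ell}$. Consider the triangles $\Delta(u,|u|/2)$ with $u\in\Gamma$ and $|u|\in\{2,4,\dots,2^q\}$. They are admissible in \eqref{eq:P}, because $w=t$ on $\Gamma\cap T^\ell$. The number $t\,k^{|u|/2+\ell-|u|}=k^{-|u|/2}$ is the proportion of $\Gamma\cap T^\ell$ that lies in $T_u$. So the right-hand side of \eqref{eq:P} is at most $A$.

On the other hand, at least $k^{|u|/2}/2$ points of $D_{|u|/2}(u)$ have $u$ as their deepest ancestor in $\Gamma$, and each of them has weight $k^{-|u|}$. These sets of points are disjoint for different $u$. Hence each of the $q$ generations contributes at least $1/2$ to the left-hand side. Thus $[w]_{\mathcal P}=\infty$, and the weak type $(1,1)$ fails by Theorem~\ref{thm:char}.

\emph{We have $Mw\lesssim w$.} As in Lemma~\ref{lem:sphere}, it suffices to bound $\sum_mk^{-r}w(D_{r-m}(y^{(m)}))$ by a multiple of $w(y)$. A term with $y^{(m)}\notin\Gamma$ is at most $k^{-m}w(y^{(m)})=k^{-|y|}b(y^{(m)})$. By \eqref{eq:b}, these terms add up to $O(w(y))$.

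If $y^{(m)}\in\Gamma$, we classify the points $x\in D_{r-m}(y^{(m)})$ according to $e=i(x)-|y^{(m)}|\ge0$. For a given $e$ there are at most $k^{r-m}$ of them. They have $i=|y|-m+e$ and $n=i+\tau\ge0$, where $\tau=r-|y|-2e$. For fixed $e$, different values of $m$ give different values of $i$. So all these terms add up to at most
\[
k^{-|y|}\sum_{e\ge0}k^{-e}\ \sup_{\tau\in\mathbb Z}\sum_{i\ge\max\{0,-\tau\}}k^{-(i+\tau-N_i)_+/2}.
\]
In the inner sum, the indices with $N_i=0$ contribute at most $\sum_{j\ge0}k^{-j/2}$. At most two powers of $2$ satisfy $-\tau\le i\le-2\tau$. For the remaining powers of $2$, the numbers $i+\tau-N_i=i/2+\tau$ are distinct positive integers. Hence the supremum is finite. Since $k^{-|y|}\le w(y)$, the claim follows.

\emph{The operator $M$ is bounded on $L^p(w)$ for $p>1$.} By Lemma~\ref{lem:key}, $Q$ is of weak type $(1,1)$ with respect to $w$. It is bounded on $L^\infty$, and so it is bounded on $L^p(w)$. Write $P=\sum_{m\ge0}P_m$, where $P_mf(u)=k^{-m}f(D_m(u))$. The sets $D_m(u)$, $u\in T$, are pairwise disjoint, so H\"older's inequality gives
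\[
\|P_m\|_{L^p(w)\to L^p(w)}^{p'}\le\sup_uk^{-m}\sum_{y\in D_m(u)}\Big(\frac{b(u)}{b(y)}\Big)^{p'-1}.
\]
By \eqref{eq:b}, every quotient is at most $1$. Let $m'=\lfloor m/2\rfloor$. The proportion of points $y\in D_m(u)$ whose ancestor in $D_{m'}(u)$ belongs to $\Gamma$ is at most $k^{-\lfloor m'/2\rfloor}$. For the other points, $b(y)\ge k^{m/4}b(u)$. So the norms of $P_m$ decay exponentially, and $P$ is bounded on $L^p(w)$. Proposition~\ref{prop:fact} now gives the bound for $M$. \qed

\section{Vector valued extensions}\label{sec:vv}

Since Theorem~\ref{thm:green} concerns a positive linear operator, the endpoint estimate extends to sequences with the same constant. The case $q=1$ is included.

\begin{thm}
Let $1\le q<\infty$. For every weight $w$ and every $\lambda>0$,
\[
w\Big(\Big\{\Big(\sum_j(Mf_j)^q\Big)^{1/q}>\lambda\Big\}\Big)\le\frac{6\kappa}\lambda\int_T\Big(\sum_j|f_j|^q\Big)^{1/q}M_Xw\,dx .
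\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:fact} and Minkowski's inequality,
\[
\Big(\sum_j(Mf_j)^q\Big)^{1/q}\le G\Big(\Big(\sum_j|f_j|^q\Big)^{1/q}\Big).
\]
Apply Theorem~\ref{thm:green} and Lemma~\ref{lem:upper}.
\end{proof}

Minkowski's inequality is used in a similar way in \cite{YYZ} for strong type estimates.

\appendix
\section{The optimal inequality on hyperbolic spaces}

Let $\mathbb H^n$, $n\ge2$, be the real hyperbolic space, with volume $\mu$. We define $M$ and $M_X$ using its centered balls. The next result gives the optimal form of the inequality of Antezana and Ombrosi \cite[Theorem 1.1]{AO}, which is the case $X=L^s$.

\begin{thm}
The least constant $C\in[0,\infty]$ such that
\[
w(\{Mf>\lambda\})\le\frac C\lambda\int_{\mathbb H^n}|f|\,M_Xw\,d\mu
\]
for all locally integrable $w\ge0$, all $f$ and all $\lambda>0$ is comparable to $\int_0^1dt/\varphi(t)$, with factors depending only on $n$.
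\end{thm}

\begin{proof}
Implicit constants depend only on $n$. Put $k=2^{n-1}$, so that $\kappa\simeq\int_0^1dt/\varphi(t)$. In the half-space model, $x=(x',x_n)$, $d\mu=x_n^{-n}dx$, and
\begin{equation}\label{eq:dist}
e^{d(x,y)}\simeq\frac{(|x'-y'|+x_n+y_n)^2}{x_ny_n},\qquad \mu(B(x,\rho))\simeq e^{(n-1)\rho}\quad(\rho\ge1).
\end{equation}

\emph{Upper bound.} The measure is doubling at bounded scales. So the Vitali covering proof of \eqref{eq:FS} applies to the supremum over radii at most $1$, and $Mw\le M_Xw$. The supremum over larger radii is bounded by a multiple of
\[
Kf(x)=\int e^{-(n-1)d(x,y)}|f(y)|\,d\mu(y).
\]
By monotone convergence we may assume that $f$ and $w$ are supported in a compact set $Z$.

We use the standard shifted dyadic grids $\mathcal D$ of $\mathbb R^{n-1}$. Their number depends only on $n$, their cubes $R$ have side lengths $s(R)\in2^{\mathbb Z}$, and every cube is contained in a cube of comparable size from one of the grids. For each grid, the boxes $W_R=R\times(s(R)/2,s(R)]$ tile $\mathbb H^n$, and they all have the same volume. Let $R_x$ be the cube with $x\in W_{R_x}$.

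Given $x,y\in Z$, some grid contains a cube $R\ni x',y'$ with
\[
\max\{x_n,y_n\}\le s(R)\lesssim|x'-y'|+x_n+y_n .
\]
These side lengths are bounded by some $2^L$ that depends on $Z$. The cubes of $\mathcal D$ of side at most $2^L$ form a disjoint union of rooted $k$-ary trees. In the grid just chosen, $R$ is a common ancestor of $R_x$ and $R_y$. So by \eqref{eq:dist} the tree distance satisfies
\[
k^{-d_{\mathcal D}(R_x,R_y)}\ge\Big(\frac{s(R_x)s(R_y)}{s(R)^2}\Big)^{n-1}\gtrsim e^{-(n-1)d(x,y)}.
\]
Set $\widetilde f(R)=\int_{W_R}|f|\,d\mu$ and $\widetilde w(R)=w(W_R)$. Then $Kf(x)\lesssim\sum_{\mathcal D}G_{\mathcal D}\widetilde f(R_x)$ on $Z$, where $G_{\mathcal D}$ acts as $G$ on each tree. Theorem~\ref{thm:green} gives
\[
w(\{Kf>\lambda\})\lesssim\frac1\lambda\sum_{\mathcal D}\sum_R\widetilde f(R)\,Q(\Md\widetilde w)(R).
\]
Let $y\in W_R$. The boxes indexed by $D_j(R^{(m)})$ have total volume $\simeq k^j$. By \eqref{eq:dist}, they lie in a ball centered at $y$ of volume $\simeq k^{m+j}$. Since $1/\varphi$ is nonincreasing, \eqref{eq:holder} gives $k^{-m-j}\widetilde w(D_j(R^{(m)}))\lesssim\eps_mM_Xw(y)$. Hence $Q(\Md\widetilde w)(R)\lesssim\kappa M_Xw(y)$, and the upper bound follows.

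\emph{Lower bound.} For $0\le i\le\ell$ let $L_i=[0,2^\ell)^{n-1}\times(2^{i-1},2^i]$, so that $\mu(L_i)\simeq k^{\ell-i}$. Take
\[
f=\chi_{L_0},\qquad w=\sum_{i=0}^\ell k^i\eps_{2i}\chi_{L_i}.
\]
Each $x\in L_i$ is the center of a ball of volume $\simeq k^i$ that contains a part of $L_0$ of volume $\simeq k^i$. So $Mf\gtrsim1$ on every $L_i$.

Let $y\in L_0$ and $B=B(y,\rho)$. If $\rho\le1$, then $w\lesssim1$ on $B$. If $\rho>1$, choose an integer $r=\rho/\log2+O(1)$ such that $B$ misses $L_i$ for $i>r$. By \eqref{eq:dist}, $|x'-y'|\lesssim2^{(r+i)/2}$ on $B\cap L_i$. Therefore
\[
\frac{\mu(B\cap L_i)}{\mu(B)}\lesssim k^{-(r+i)/2},
\]
which is \eqref{eq:prop} up to a constant. Since $\varphi(t)/t$ is nonincreasing, the computation in Lemma~\ref{lem:lower} gives $M_Xw\lesssim1$ on $L_0$. Thus $k^\ell\sum_{i\le\ell}\eps_{2i}\lesssim Ck^\ell$ for every $\ell$, and $C\gtrsim\kappa$ by \eqref{eq:kappa}.
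\end{proof}

\end{document}
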